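\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\PI}[1]{(\Pi\,#1)\,}
\newcommand{\SI}[1]{(\Sigma\,#1)\,}
\newcommand{\LAM}[1]{(\lambda\,#1)\,}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Lay}[1]{\langle\mskip-4.5mu\langle #1\rangle\mskip-4.5mu\rangle}
\newcommand{\nuIntro}{\nu_{\mathrm{intro}}}
\newcommand{\nuElim}{\nu_{\mathrm{elim}}}
\newcommand{\leaf}{\mathtt{Leaf}}
\newcommand{\node}{\mathtt{Node}}
\newcommand{\ret}{\mathtt{ret}}
\newcommand{\call}{\mathtt{call}}
\newcommand{\at}{\mathtt{at}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\run}{\mathrm{run}}
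\newcommand{\subst}{\mathrm{sub}}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\jn}{\mathrm{join}}
\newcommand{\spl}{\mathrm{split}}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}

\begin{document}

\title[Representing Continuous Functions: a Short Proof]
      {A Short Proof of the Representation Theorem for Functions between
       Greatest Fixed Points of Indexed Containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of P.~Hyvernat's theorem that general layered
  simulations evaluate to functions between coinductive types, and that
  evaluation preserves composition up to bisimilarity. It consists of three
  inductions on well-founded trees and one exchange of a dependent product
  with a dependent sum. The argument takes place in intensional type theory.
  It needs no auxiliary coinductive type, no comonad law, and no assumption
  that definable functions respect bisimilarity.
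\end{abstract}

\maketitle


\section*{Introduction}

This note is about the representation theorem of
P.~Hyvernat~\cite[Theorems~5.8 and~5.9]{Hyv21} for functions between types of
infinite, dependently typed trees. Such a function is represented by a
\emph{general layered simulation}: a transducer that reads finitely many layers
of its argument before writing each layer of its result. The theorem says that
every such transducer can be evaluated, and that the composite of two
transducers evaluates, up to bisimilarity, to the composite function. It
extends to indexed containers the work of N.~Ghani, P.~Hancock and D.~Pattinson
on streams~\cite{HPG09} and on plain containers~\cite{GHP09}, where the idea of
layering comes from.

The original proof carries a tree through three auxiliary coinductive types,
each with its own weak terminality lemma. It then treats composition with the
laws of a comonad, which are established by a categorical argument for
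extensional type theory. It also assumes that every definable function respects
bisimilarity.

We prove the same statements (Theorems~\ref{thm:eval} and~\ref{thm:comp}), for
the same transducers and with no restriction on the containers, without these
ingredients. We let transducers act on arbitrary state machines, called
\emph{servers}. Composition is then a matter of induction, and bisimilarity
plays no part in it. Infinite trees appear only at the end, through one
observation (Lemma~\ref{lem:layering}): two morphisms from a server of layers
to the server of forests \emph{are} a bisimulation between trees, once they are
uncurried. The two sides of the composition theorem are such morphisms.

The constructions on servers are not new. Servers for indexed containers, and
the execution of programs against them, are found in the work of P.~Hancock and
P.~Hyvernat~\cite{HH06}. Without indices, they are known as
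comodels~\cite{PS04} or runners~\cite{Uus15}; see also~\cite{LS24,Abe26}. The
closest model for our argument is R.~Garner's account of processors of ordinary
streams~\cite[Section~3]{Gar23}. He obtains evaluation and composition from a
tensor product that goes back to G.~Plotkin and J.~Power~\cite{PP08}, together
with the finality of the set of streams. Section~\ref{sec:simulations} is an
indexed version of that tensor product. Our contribution is to show that
Lemma~\ref{lem:layering} can take the place of finality for dependent trees,
although their types are only weakly terminal, and that nothing else is needed.
No result from the literature is used in the proofs.


\section{Preliminaries. Martin-L\"of Type Theory}

We use intensional Martin-L\"of type theory with a universe~$\Set$, inductive
families, inductive-recursive definitions and the coinductive types of
Section~\ref{sub:nu}.

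\subsection*{Equality}

Definitional equality is written~$=$ and the identity type~$\equiv$.
Definitional equality includes the $\eta$-rules for~$\Pi$, $\Sigma$ and the
unit type~$\One=\{\star\}$, as it does for functions and records in Agda, or in
extensional type theory. In particular, ``let~$e=\pr{x,y}$'' just gives names
to the projections of~$e$. We never use uniqueness of identity proofs. Function
extensionality, which the formal development of~\cite{Hyv21} takes as a
parameter, is used only where a statement mentions it.

\subsection*{Notation}

A \emph{predicate} on~$I:\Set$ is a function~$X:I\to\Set$. We put
\[
  X\subset Y \ =\ \PI{i:I} X(i)\to Y(i)\,,
  \qquad
  Y\between X \ =\ \SI{i:I} Y(i)\times X(i)\,.
\]
Indices that can be read from the types are omitted, in applications and in
tuples. We thus write~$h\,x$ for~$h\,i\,x$, and~$\pr{y,x}$ for an element
of~$Y\between X$.


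\section{Indexed Containers}

The definitions in this section are those of~\cite{Hyv21}.

\begin{defi}
  An \emph{indexed container}~$w=\pr{A,D,n}$ over~$I:\Set$ has a set~$A(i)$ of
  \emph{actions} for each~$i:I$, a set~$D(i,a)$ of \emph{reactions} for each
  action, and a next index~$n(i,a,d)$, also written~$i[a/d]$, for each
  reaction. It acts on predicates and on maps~$p:X\subset Y$ by
  \[
    \Sem{w}X(i) = \SI{a:A(i)}\PI{d:D(i,a)} X(i[a/d])\,,
    \qquad
    \Sem{w}_p\pr{a,f} = \pr{a,\LAM{d}p\,(f\,d)}\,.
  \]
  The \emph{dual}~$w^\perp$ has actions~$f:\PI{a:A(i)}D(i,a)$,
  reactions~$a:A(i)$ and next index~$i[a/f\,a]$.
\end{defi}

\subsection{Free Monad}

\begin{defi}
  The actions~$A^\ast(i)$ of the container~$w^\ast$ are the well-founded trees
  generated by~$\leaf$ and by~$\node(a,k)$, for~$a:A(i)$
  and~$k:\PI{d:D(i,a)}A^\ast(i[a/d])$. Reactions are paths to a leaf:
  \begin{align*}
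    D^\ast(i,\leaf) &= \One\,,
    & n^\ast(i,\leaf,\star) &= i\,,\\
    D^\ast(i,\node(a,k)) &= \SI{d}D^\ast(i[a/d],k\,d)\,,
    & n^\ast(i,\node(a,k),\pr{d,\delta}) &= n^\ast(i[a/d],k\,d,\delta)\,.
  \end{align*}
\end{defi}

An element of~$\Sem{w^\ast}Y(i)$ is a well-founded tree with leaves labelled
in~$Y$. We call it a \emph{program}. For~$y:Y(i)$, $a:A(i)$
and~$k:\PI{d}\Sem{w^\ast}Y(i[a/d])$, define the programs
\[
  \ret\,y = \pr{\leaf,\LAM{\_}y}\,,
  \qquad
  \call(a,k) = \pr{\node(a,\LAM{d}\pi_1(k\,d)),\
                   \LAM{\pr{d,\delta}}\pi_2(k\,d)\,\delta}\,.
\]
By the $\eta$-rules, $\pr{\leaf,f}=\ret\,(f\,\star)$ and
$\pr{\node(a,g),f}=\call(a,\LAM{d}\pr{g\,d,\LAM{\delta}f\pr{d,\delta}})$, and
decomposing~$\ret\,y$ or~$\call(a,k)$ in this way gives back~$y$ or~$k$.
Induction on the first component therefore lets us treat~$\ret$ and~$\call$ as
the constructors of an inductive family, with the usual computation rules. For
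instance, sequencing with~$f:Y\subset\Sem{w^\ast}Z$ is defined by
\[
  \ret\,y\bind f = f\,y\,,
  \qquad
  \call(a,k)\bind f = \call(a,\LAM{d}(k\,d\bind f))\,.
\]

\subsection{Greatest Fixed Points}
\label{sub:nu}

A \emph{coalgebra} for~$w$ is a predicate~$C$ with a map~$c:C\subset\Sem{w}C$.
A \emph{morphism} from~$(C,c)$ to~$(C',c')$ is a map~$p:C\subset C'$ such
that~$c'(p\,z)\equiv\Sem{w}_p(c\,z)$ for all~$z$. The coinductive type of
\emph{trees} is a coalgebra~$(\nu_w,\nuElim)$ equipped, for each
coalgebra~$(C,c)$, with a map~$\nuIntro\,c:C\subset\nu_w$ such that
\[
  \nuElim(\nuIntro\,c\,z) = \Sem{w}_{\nuIntro\,c}(c\,z)\,.
\]
This map is not assumed to be unique.

\begin{defi}\label{def:bisim}
  Two trees~$T,T':\nu_w(i)$ are \emph{bisimilar}, written~$T\approx T'$, if
  there are a coalgebra~$C$, morphisms~$p,q:C\subset\nu_w$ and an
  element~$z:C(i)$ with~$p\,z\equiv T$ and~$q\,z\equiv T'$. For functions
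  between types of trees, $f\approx g$ means that~$T\approx T'$
  implies~$f\,T\approx g\,T'$.
\end{defi}

This is the definition by spans of~\cite[Definitions~2.4 and~2.5]{Hyv21}.%
\footnote{One can also ask for a relation~$Q$ under which related trees have
identical root actions and, along that identity, related subtrees. The two
forms are equivalent. From a span,
take~$Q(T,T')=\SI{z}(p\,z\equiv T)\times(q\,z\equiv T')$. From~$Q$,
take~$C(i)=\SI{T,T':\nu_w(i)}Q(T,T')$ with its two projections, and obtain the
coalgebra structure and both equations by induction on the identity between the
roots.}


\section{Simulations and Servers}
\label{sec:simulations}

\subsection{Running Programs}

\begin{defi}
  A \emph{server} for a container~$u=\pr{A,D,n}$ is a predicate~$X$ with an
  operation that answers actions: for~$x:X(i)$ and~$a:A(i)$,
  \[
    \step(x,a) : \SI{d:D(i,a)}X(i[a/d])\,.
  \]
  A map~$h:X\subset X'$ between servers is a \emph{morphism} if, for all~$x$
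  and~$a$,
  \[
    \step(h\,x,a)\equiv\pr{d,h\,x'}
    \qquad\text{where }\step(x,a)=\pr{d,x'}\,.
  \]
\end{defi}

Identities are morphisms and morphisms compose. A program~$t:\Sem{u^\ast}Y(i)$
can be run against a state~$x:X(i)$, which gives a
result~$\run(t,x):Y\between X$:
\begin{align*}
  \run(\ret\,y,x) &= \pr{y,x}\,,\\
  \run(\call(a,k),x) &= \run(k\,d,x')
  \qquad\text{where }\step(x,a)=\pr{d,x'}\,.
\end{align*}

\begin{lem}\label{lem:run}
  Let~$\run(t,x)=\pr{y,x'}$. We have
  \begin{enumerate}
    \item $\run(t\bind f,x)\equiv\run(f\,y,x')$ for
      every~$f:Y\subset\Sem{u^\ast}Z$,
    \item $\run(t,h\,x)\equiv\pr{y,h\,x'}$ for every morphism~$h:X\subset X'$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Both points are proved by induction on~$t$, for all~$x$. For~$t=\ret\,y$,
  they hold by computation. For~$t=\call(a,k)$, let~$\step(x,a)=\pr{d,x_1}$, so
  that~$\run(k\,d,x_1)=\pr{y,x'}$. Then
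  \begin{gather*}
    \run(t\bind f,x) = \run(k\,d\bind f,x_1) \equiv \run(f\,y,x')\,,\\
    \run(t,h\,x) \equiv \run(k\,d,h\,x_1) \equiv \pr{y,h\,x'}\,.
  \end{gather*}
  Each line ends with the induction hypothesis. The second starts by applying
  the function~$\pr{e,z}\mapsto\run(k\,e,z)$ to the
  identity~$\step(h\,x,a)\equiv\pr{d,h\,x_1}$.
\end{proof}

\subsection{General Simulations}

Let~$u_m=\pr{A_m,D_m,n_m}$ be a container over~$J_m$, for~$m=1,2,3$.

\begin{defi}[{\cite[Definition~4.6]{Hyv21}}]
  A \emph{general simulation}~$R:u_1^\ast\multimap u_2$ is a
  family of sets~$R(j_1,j_2)$ together with a program
  \[
    \rho(r,a) \ :\
    \Sem{u_1^\ast}\big(\LAM{j}\SI{d:D_2(j_2,a)}R(j,j_2[a/d])\big)(j_1)
  \]
  for each~$r:R(j_1,j_2)$ and~$a:A_2(j_2)$.
\end{defi}

Think of~$r$ as the state of a transducer. To answer~$a$, it questions its
input as~$\rho(r,a)$ prescribes, and ends with a reaction and a new state.
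Connecting it to a server~$X$ for~$u_1$ gives a server~$RX$ for~$u_2$:
\begin{align*}
  RX(j_2) &= \SI{j_1}R(j_1,j_2)\times X(j_1)\,,\\
  \step(\pr{r,x},a) &= \pr{d,\pr{r',x'}}
  \qquad\text{where }\run(\rho(r,a),x)=\pr{\pr{d,r'},x'}\,.
\end{align*}

\begin{lem}\label{lem:functor}
  If~$h:X\subset X'$ is a morphism, so is the map~$Rh:RX\subset RX'$ that
  sends~$\pr{r,x}$ to~$\pr{r,h\,x}$.
\end{lem}
\begin{proof}
  With the notation above, Lemma~\ref{lem:run}(2)
  gives~$\run(\rho(r,a),h\,x)\equiv\pr{\pr{d,r'},h\,x'}$. Rebracketing both
  sides gives~$\step(\pr{r,h\,x},a)\equiv\pr{d,\pr{r',h\,x'}}$.
\end{proof}

\subsection{Composition of General Simulations}

\begin{defi}\label{def:comp}
  The \emph{composite} of~$(R,\rho):u_1^\ast\multimap u_2$
  and~$(S,\sigma):u_2^\ast\multimap u_3$ is
  \[
    (S\bullet R)(j_1,j_3) = \SI{j_2}S(j_2,j_3)\times R(j_1,j_2)\,.
  \]
  Its program for a state~$\pr{s,r}$ and an action~$b:A_3(j_3)$
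  is~$\subst(\sigma(s,b),r)$, where
  \begin{align*}
    \subst(\ret\pr{e,s},r) &= \ret\pr{e,\pr{s,r}}\,,\\
    \subst(\call(a,k),r) &= \rho(r,a)\bind\LAM{\pr{d,r'}}\subst(k\,d,r')\,.
  \end{align*}
\end{defi}

This is the composite~$S\circ R^\ast\circ\delta$
of~\cite[Section~4.5]{Hyv21}, written out: $S$ supplies a program, $R^\ast$
replaces each of its calls by a block~$\rho(r,a)$, and~$\delta$ concatenates
the blocks. We only use the two equations above.

\begin{prop}\label{prop:assoc}
  For every server~$X$ for~$u_1$, the
  map~$\kappa\pr{\pr{s,r},x}=\pr{s,\pr{r,x}}$ is a morphism
  from~$(S\bullet R)X$ to~$S(RX)$.
\end{prop}
\begin{proof}
  Fix~$b:A_3(j_3)$ and
  put~$\theta\pr{\pr{e,\pr{s,r}},x}=\pr{\pr{e,s},\pr{r,x}}$. We show that
  \[
    \run(t,\pr{r,x}) \equiv \theta\big(\run(\subst(t,r),x)\big)
  \]
  for all~$r$ and~$x$, by induction on~$t$. If~$t=\ret\pr{e,s}$, both sides
  compute to~$\pr{\pr{e,s},\pr{r,x}}$. If~$t=\call(a,k)$,
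  let~$\run(\rho(r,a),x)=\pr{\pr{d,r'},x'}$. Then
  \begin{align*}
    \run(t,\pr{r,x})
    &= \run(k\,d,\pr{r',x'})
      &&\text{(definition of~$RX$)}\\
    &\equiv \theta\big(\run(\subst(k\,d,r'),x')\big)
      &&\text{(induction hypothesis)}\\
    &\equiv \theta\big(\run(\subst(t,r),x)\big)
      &&\text{(Lemma~\ref{lem:run}(1)).}
  \end{align*}
  Now take~$t=\sigma(s,b)$ and let~$\step(\pr{\pr{s,r},x},b)=\pr{e,z}$.
  Rebracketing both sides of the identity
  gives~$\step(\pr{s,\pr{r,x}},b)\equiv\pr{e,\kappa\,z}$.
\end{proof}


\section{Layering and Infinite Trees}

\subsection{Layering}

Fix a container~$w=\pr{A,D,n}$ over~$I$ and an index~$i:I$.

\begin{defi}[{\cite[Definitions~5.1 and~5.2]{Hyv21}}]
  The set~$A^\sharp$ of \emph{prefixes}, the set~$D^\sharp(\alpha)$ of
  \emph{leaves} of a prefix and the index~$n^\sharp(\alpha,\beta):I$ of a leaf
  are defined by induction-recursion. A \emph{layer} on~$\alpha$ is an element
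  of
  \[
    L(\alpha)=\PI{\beta:D^\sharp(\alpha)}A(n^\sharp(\alpha,\beta))\,.
  \]
  A prefix is either~$\leaf$ or~$\alpha\triangleleft l$ with~$l:L(\alpha)$, and
  \begin{align*}
    D^\sharp(\leaf) &= \One\,,
    & n^\sharp(\leaf,\star) &= i\,,\\
    D^\sharp(\alpha\triangleleft l)
      &= \SI{\beta:D^\sharp(\alpha)}D(n^\sharp(\alpha,\beta),l\,\beta)\,,
    & n^\sharp(\alpha\triangleleft l,\pr{\beta,d})
      &= n^\sharp(\alpha,\beta)[l\,\beta/d]\,.
  \end{align*}
  The container~$\Lay{w,i}$ over~$A^\sharp$ has actions~$l:L(\alpha)$, a single
  reaction~$\star$, and next index~$\alpha\triangleleft l$.
\end{defi}

The actions of~$\Lay{w,i}^\perp$ are the functions~$L(\alpha)\to\One$. They are
all definitionally equal, and we omit them. A server for~$\Lay{w,i}^\perp$, or
\emph{layer server}, is thus a predicate~$X$ on prefixes with
\[
  \step : X(\alpha)\to\SI{l:L(\alpha)}X(\alpha\triangleleft l)\,.
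\]

\subsection{Forests}

For a predicate~$C$ on~$I$, a \emph{forest} on~$\alpha$ puts an element of~$C$
at each leaf:
\[
  FC(\alpha) = \PI{\beta:D^\sharp(\alpha)}C(n^\sharp(\alpha,\beta))\,.
\]
Exchanging~$\Pi$ and~$\Sigma$ gives two maps
\begin{gather*}
  \PI{\beta:D^\sharp(\alpha)}\Sem{w}C(n^\sharp(\alpha,\beta))
  \quad\underset{\spl}{\overset{\jn}{\rightleftarrows}}\quad
  \SI{l:L(\alpha)}FC(\alpha\triangleleft l)\,,\\
  \jn\,e = \pr{\LAM{\beta}\pi_1(e\,\beta),\
               \LAM{\pr{\beta,d}}\pi_2(e\,\beta)\,d}\,,
  \qquad
  \spl\pr{l,\phi} = \LAM{\beta}\pr{l\,\beta,\LAM{d}\phi\pr{\beta,d}}\,,
\end{gather*}
which are definitionally inverse to each other by the $\eta$-rules.
When~$(C,c)$ is a coalgebra for~$w$, we make~$FC$ a layer server by
\[
  \step(\phi) = \jn\big(\LAM{\beta}c\,(\phi\,\beta)\big)\,.
\]
The server~$F\nu_w$ outputs the roots of a forest and keeps their subtrees.

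Let~$X$ be a layer server. A map~$h:X\subset FC$ is a morphism
when~$\step(h\,x)\equiv\pr{l,h\,x'}$ for all~$x$, where~$\step(x)=\pr{l,x'}$.
Applying~$\spl$ in one direction and~$\jn$ in the other shows that this
condition is equivalent to
\begin{equation}\tag{$\ast$}\label{eq:star}
  \LAM{\beta}c\,(h\,x\,\beta)
  \ \equiv\
  \LAM{\beta}\pr{l\,\beta,\ \LAM{d}h\,x'\pr{\beta,d}}\,.
\end{equation}
All three points of the next lemma are read off this equation.%
\footnote{The first point is the statement of~\cite[Lemma~5.3]{Hyv21}.}

\begin{lem}\label{lem:layering}
  Let~$X$ be a layer server.
  \begin{enumerate}
    \item There is a morphism~$X\subset F\nu_w$.
    \item If~$h,h':X\subset F\nu_w$ are morphisms,
      then~$h\,x\,\beta\approx h'\,x\,\beta$ for all~$x$ and~$\beta$.
    \item Assume function extensionality. If~$p:C\subset\nu_w$ is a morphism of
      coalgebras, then~$Fp\,\phi=\LAM{\beta}p\,(\phi\,\beta)$ defines a
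      morphism of servers~$Fp:FC\subset F\nu_w$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let~$N$ be the inductive family on~$I$ with the single constructor
  \[
    \at(x,\beta):N(n^\sharp(\alpha,\beta))
    \qquad\text{for $\alpha:A^\sharp$, $x:X(\alpha)$
                and $\beta:D^\sharp(\alpha)$.}
  \]
  It is a coalgebra for~$w$, with
  \[
    c_N(\at(x,\beta)) = \pr{l\,\beta,\ \LAM{d}\at(x',\pr{\beta,d})}
    \qquad\text{where }\step(x)=\pr{l,x'}\,.
  \]
  This is well typed by the definition
  of~$n^\sharp(\alpha\triangleleft l,\pr{\beta,d})$.

  (1) Put~$h\,x\,\beta=\nuIntro\,c_N\,(\at(x,\beta))$. Then~\eqref{eq:star}
  holds by the computation rule of~$\nu_w$.

  (2) Define~$p,q:N\subset\nu_w$ by~$p(\at(x,\beta))=h\,x\,\beta$
  and~$q(\at(x,\beta))=h'\,x\,\beta$. Applying both sides of~\eqref{eq:star}
  to~$\beta$ gives~$\nuElim(p\,z)\equiv\Sem{w}_p(c_N\,z)$ for~$z=\at(x,\beta)$,
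  and hence for all~$z$. The same holds for~$q$, so that~$N$, $p$, $q$
  and~$\at(x,\beta)$ satisfy Definition~\ref{def:bisim}.

  (3) For~$h=Fp$ and~$x=\phi$, the two sides of~\eqref{eq:star}
  are~$\LAM{\beta}\nuElim(p\,(\phi\,\beta))$
  and~$\LAM{\beta}\Sem{w}_p(c\,(\phi\,\beta))$, where~$c$ is the structure map
  of~$C$. They agree at each~$\beta$ because~$p$ is a morphism.
\end{proof}

\subsection{Continuous Functions}

For~$m=1,2,3$, let~$w_m$ be a container over~$I_m$ and let~$i_m:I_m$. We
write~$u_m=\Lay{w_m^\perp,i_m}^\perp$, and~$F_m$ for the
server~$F\nu_{w_m^\perp}$ for~$u_m$. A \emph{general layered simulation}
from~$w_1$ to~$w_2$ at~$i_1$ and~$i_2$ is a general
simulation~$u_1^\ast\multimap u_2$~\cite[Definition~5.7]{Hyv21}.

\begin{thm}\label{thm:eval}
  Each general layered simulation~$R:u_1^\ast\multimap u_2$ admits a
  morphism~$E_R:RF_1\subset F_2$, and hence an evaluation function
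  \begin{gather*}
    \eval_R : R(\leaf,\leaf)\to\nu_{w_1^\perp}(i_1)\to\nu_{w_2^\perp}(i_2)\,,\\
    \eval_R\,r\,T = E_R\,\pr{r,\LAM{\_}T}\,\star\,.
  \end{gather*}
  Up to bisimilarity, $\eval_R\,r\,T$ does not depend on the choice of~$E_R$.
\end{thm}
\begin{proof}
  Apply the first two points of Lemma~\ref{lem:layering} to the layer
  server~$RF_1$.
\end{proof}

That~$E_R$ is a morphism is the expected specification: the layers of the
result are those written by the transducer when it is fed the layers of the
argument.

\begin{thm}\label{thm:comp}
  Let~$R:u_1^\ast\multimap u_2$ and~$S:u_2^\ast\multimap u_3$ be general
  layered simulations, with~$r:R(\leaf,\leaf)$ and~$s:S(\leaf,\leaf)$. For any
  choice of the morphisms~$E_R$, $E_S$ and~$E_{S\bullet R}$, and
  any~$T:\nu_{w_1^\perp}(i_1)$, we have
  \[
    \eval_{S\bullet R}\,\pr{s,r}\,T \ \approx\ \eval_S\,s\,(\eval_R\,r\,T)\,.
  \]
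  With function extensionality, the tree~$T$ on the right may be replaced by
  any~$T'$ such that~$T\approx T'$. In other words,
  $\eval_{S\bullet R}\,\pr{s,r}\approx(\eval_S\,s)\circ(\eval_R\,r)$.
\end{thm}
\begin{proof}
  We first choose a server~$X$, two morphisms~$h,h':X\subset F_1$ and a
  state~$x:X(\leaf)$ with~$h\,x=\LAM{\_}T$ and~$h'\,x=\LAM{\_}T'$.
  \begin{itemize}
    \item For the first claim, $T'$ is~$T$. Take~$X=F_1$, the identity for~$h$
      and~$h'$, and~$x=\LAM{\_}T$.
    \item For the second, let~$C$, $p$, $q$ and~$z$ witness~$T\approx T'$. By
      identity induction, we may suppose that~$T=p\,z$ and~$T'=q\,z$.
      Take~$X=FC$, $h=Fp$, $h'=Fq$ (Lemma~\ref{lem:layering}(3))
      and~$x=\LAM{\_}z$.
  \end{itemize}
  By Lemma~\ref{lem:functor} and Proposition~\ref{prop:assoc}, all the
  following arrows are morphisms of servers:
  \begin{align*}
    &(S\bullet R)X \xrightarrow{\ (S\bullet R)h\ } (S\bullet R)F_1
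                   \xrightarrow{\ E_{S\bullet R}\ } F_3\,,\\
    &(S\bullet R)X \xrightarrow{\ (S\bullet R)h'\ } (S\bullet R)F_1
                   \xrightarrow{\ \kappa\ } S(RF_1)
                   \xrightarrow{\ SE_R\ } SF_2
                   \xrightarrow{\ E_S\ } F_3\,.
  \end{align*}
  Lemma~\ref{lem:layering}(2), for these two composites at the
  state~$\pr{\pr{s,r},x}$ and the leaf~$\star$, gives
  \[
    E_{S\bullet R}\,\pr{\pr{s,r},\LAM{\_}T}\,\star
    \ \approx\
    E_S\,\pr{s,E_R\pr{r,\LAM{\_}T'}}\,\star\,.
  \]
  This is the claim, since~$E_R\pr{r,\LAM{\_}T'}=\LAM{\_}\eval_R\,r\,T'$ by the
  $\eta$-rules.
\end{proof}


\section*{Concluding Remarks}

\subsection*{The Original Evaluation Function}

The function constructed in~\cite[Theorem~5.8]{Hyv21} is one of the choices
allowed by Theorem~\ref{thm:eval}, so Theorem~\ref{thm:comp} applies to it as
it stands. To see this, put~$V_m=\nu_{u_m^\perp}$. That function is the
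component at~$\leaf$ of a composite
\[
  RF_1 \xrightarrow{\ Rf\ } RV_1 \xrightarrow{\ \eval^\ast_R\ } V_2
       \xrightarrow{\ g\ } F_2\,.
\]
Here~$f$ and~$g$ are composites of mediating morphisms between coalgebras
for~$\Lay{w_m^\perp,i_m}$ or for its double dual~$u_m^\perp$. Once arguments of
singleton type are dropped, both kinds of coalgebras are layer servers, with
the same morphisms. The map~$\eval_R^\ast$, described
in~\cite[Section~4.3]{Hyv21}, runs the program of~$R$ against its argument,
outputs the reaction found at the leaf, and continues from the state reached.
This says that it is a morphism from~$RV_1$ to~$V_2$. By
Lemma~\ref{lem:functor}, the composite is a morphism.

\subsection*{What Has Been Removed}

The original proof also goes through the type~$\nu_{u^{\ast\perp}}$, whose
elements answer a whole well-founded tree of questions at once. This is where
the comonad comes in. It is a delicate type, because its elements may answer
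different trees inconsistently: two of them can agree on all sequences of
single questions, and still be separated by a transducer that asks two
questions at a time. A server only answers single questions, so the issue does
not arise.

The other saving comes from composing morphisms rather than bisimilarities. One
bisimulation is built, at the last step. We therefore never need to know
that~$\approx$ is transitive, or that a given function respects it.

\subsection*{Notes about Equality}

The definitions of~$S\bullet R$ and~$\eval_R$ do not mention the identity type.
The only one that constrains an index is the inductive family~$N$. In a theory
without such families, $N(j)$ can be coded
as~$\SI{\alpha,x,\beta}(n^\sharp(\alpha,\beta)\equiv j)$. The map~$E_R$ can
also be obtained without~$N$, by reading~\eqref{eq:star} as a guarded
corecursive definition.

Function extensionality is used once, to allow two different bisimilar
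arguments in Theorem~\ref{thm:comp}. It is no extra cost, since it follows from
the assumption that functions definable with parameters respect
bisimilarity~\cite[Assumption~2.7]{Hyv21}. Indeed, code a
function~$f:\PI{b:B}Y(b)$ by the tree whose root has one child for each~$b:B$,
labelled by~$f\,b$ and with no children of its own. Pointwise equal
functions~$f$ and~$g$ have bisimilar codes. The map that gathers the labels of
the children into the label of a one-node tree is definable, and if it respects
bisimilarity, then~$f\equiv g$.

The proofs above have not been checked with a proof assistant. Like the two
theorems of~\cite{Hyv21}, they do not address completeness, that is, whether
every continuous function has a representation.


\begin{thebibliography}{GHP09}

\bibitem[Abe26]{Abe26}
C.~B. Aberl\'e.
\newblock Compositional program verification with polynomial functors in
  dependent type theory.
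\newblock arXiv:2604.01303, 2026.

\bibitem[Gar23]{Gar23}
R.~Garner.
\newblock Stream processors and comodels.
\newblock \emph{Logical Methods in Computer Science}, 19(1):2, 2023.

\bibitem[GHP09]{GHP09}
N.~Ghani, P.~Hancock, and D.~Pattinson.
\newblock Continuous functions on final coalgebras.
\newblock \emph{Electronic Notes in Theoretical Computer Science}, 249:3--18,
  2009.

\bibitem[HH06]{HH06}
P.~Hancock and P.~Hyvernat.
\newblock Programming interfaces and basic topology.
\newblock \emph{Annals of Pure and Applied Logic}, 137:189--239, 2006.

\bibitem[HPG09]{HPG09}
P.~Hancock, D.~Pattinson, and N.~Ghani.
\newblock Representations of stream processors using nested fixed points.
\newblock \emph{Logical Methods in Computer Science}, 5(3):9, 2009.

\bibitem[Hyv21]{Hyv21}
P.~Hyvernat.
\newblock Representing continuous functions between greatest fixed points of
  indexed containers.
\newblock \emph{Logical Methods in Computer Science}, 17(3):13, 2021.
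\newblock arXiv:1902.10971.

\bibitem[LS24]{LS24}
S.~Libkind and D.~I. Spivak.
\newblock Pattern runs on matter: the free monad monad as a module over the
  cofree comonad comonad.
\newblock arXiv:2404.16321, 2024.

\bibitem[PP08]{PP08}
G.~Plotkin and J.~Power.
\newblock Tensors of comodels and models for operational semantics.
\newblock \emph{Electronic Notes in Theoretical Computer Science},
  218:295--311, 2008.

\bibitem[PS04]{PS04}
J.~Power and O.~Shkaravska.
\newblock From comodels to coalgebras: state and arrays.
\newblock \emph{Electronic Notes in Theoretical Computer Science},
  106:297--314, 2004.

\bibitem[Uus15]{Uus15}
T.~Uustalu.
\newblock Stateful runners of effectful computations.
\newblock \emph{Electronic Notes in Theoretical Computer Science},
  319:403--421, 2015.

\end{thebibliography}

\end{document}
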